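\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\AZ}{AZ}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\0}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
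\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\covP}{\widetilde{\mathcal{P}}}
\newcommand{\ic}{\mathbf{IC}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\weak}{\Pi^{\mathrm{weak}}_{\0}}

\title{Weak Arthur packets and smooth covers of special pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sG$ be a split adjoint simple group over a $p$-adic field and let $\0$ be a nilpotent orbit of the dual group.
Ciubotaru, Mason-Brown and Okada attached to $\0$ a set of unipotent representations, its weak Arthur packet, and conjectured that this set is a union of Arthur packets.
We prove the conjecture in all types, for $\sG$ and its inner forms, with Arthur packets defined microlocally as by Adams, Barbasch and Vogan.
We also determine the packets that occur, with their multiplicities, and we show that all their members are unitary.
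The proofs are uniform. They consist in lifting the variety of Langlands parameters to the smooth cover of a special piece, recently obtained by Juteau, Levy, Sommers and Yu.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$ with residue field of order $q$, and let $\sG$ be a split adjoint simple group over $F$.
Its dual group $G$ is a simply connected simple group over $\C$, with Lie algebra $\g$.
By Lusztig \cite{Lu:unip}, the irreducible unipotent representations of $\sG(F)$ and of its inner forms are indexed by the $G$-conjugacy classes of triples $(s,n,\rho)$.
Here $s\in G$ is semisimple, $n\in\g$ satisfies $\Ad(s)n=qn$, and $\rho$ is an irreducible representation of the component group of the centralizer of $(s,n)$.
We write $X(s,n,\rho)$ for the representation. Its infinitesimal character is the class of $s$.

Fix a nilpotent orbit $\0\subset\g$ and an $\mathfrak{sl}_2$-triple $\{e,h,f\}$ with $e\in\0$, and put $s=q^{h/2}$.
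The Levi subgroup $L=G^h$ has finitely many orbits on the $2$-eigenspace $V$ of $h$ in $\g$.
A representation $X(s,n,\rho)$ corresponds to the simple $L$-equivariant perverse sheaf $\ic(L\cdot n,\rho)$ on $V$.

The Arthur parameters with infinitesimal character $s$ are trivial on the Weil group.
They are the homomorphisms $\psi:\SL_2\times\SL_2\to G$ whose two neutral elements add up to $h$.
The nilpositive element of the first factor lies in $V$, and we denote its $L$-orbit by $\cC_\psi$.
Following Adams, Barbasch and Vogan \cite{ABV,Vogan,CFMMX}, the {\it Arthur packet} $\Pi_\psi$ is the set of those $X(s,n,\rho)$ for which the conormal bundle of $\cC_\psi$ occurs in the characteristic cycle of $\ic(L\cdot n,\rho)$.
We use this definition throughout, since no general endoscopic construction is available in the exceptional types.
Exchanging the two copies of $\SL_2$ turns $\psi$ into a parameter $\psi^t$, and the Aubert--Zelevinsky involution $\AZ$ carries $\Pi_\psi$ to $\Pi_{\psi^t}$.

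For real and complex groups, Barbasch and Vogan \cite{BV} singled out the representations with infinitesimal character $h/2$ whose wavefront set is as small as possible. These form a union of Arthur packets \cite[Ch.~27]{ABV}.
Ciubotaru, Mason-Brown and Okada \cite{CMBO} transposed the definition to $p$-adic groups.
Their {\it weak Arthur packet} $\weak$ consists of the $X(s,n,\rho)$ whose geometric wavefront set is bounded by the orbit dual to $\0$.
For large $p$ they computed it.
If $\cP$ denotes the special piece of the nilpotent cone that contains $\0$, and $U=V\cap\cP$, then
\begin{equation}\label{eq:weak}
\weak=\{\AZ X(s,n,\rho) \mid n\in U\}.
\end{equation}
We take \eqref{eq:weak} as the definition for all $p$.
The following was proposed in \cite{CMBO}.

\begin{conj}[``Weak Arthur packets conjecture'']
For every $\0$, the set $\weak$ is a union of Arthur packets.
\end{conj}

Arthur's conjectures then predict that the members of $\weak$ are unitary.

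For split symplectic and orthogonal groups, with the packets of Arthur's endoscopic classification, the conjecture was proved by Liu and Lo \cite{LL}, and by Gurevich and Okada \cite{GO} in the symplectic and odd orthogonal cases.
The latter authors also showed that the decomposition is governed by the orbits in the special piece.
In type $G_2$ the conjecture can be read off from the calculations of Cunningham, Fiori and Zhang \cite{CFZ}.
The orbit $F_4(a_3)$ was examined in \cite{CMBO}, and Barchini and L\H{o}rincz \cite{BL} settled that case by computing all characteristic cycles on $V$.
To our knowledge both the conjecture and the unitarity statement were open in types $E_6$, $E_7$ and $E_8$, although the unitarity of individual members follows from results on the Iwahori-spherical unitary dual such as \cite{BC:E}.

Our main result covers all types and all orbits, special or not.

\begin{maintheorem}
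Let $\0$ be any nilpotent orbit in $\g$.
\begin{enumerate}
\item Each $L$-orbit $\cC\subset U$ equals $\cC_\psi$ for an Arthur parameter $\psi=\psi_\cC$, unique up to conjugacy, and
\[
\weak=\bigcup_{\cC\subset U}\Pi_{\psi_\cC^{\,t}}.
\]
No other Arthur packet is contained in $\weak$.
\item Every member of $\weak$ is unitary, and so is its Aubert--Zelevinsky dual.
\item A transverse slice to $\cC$ in $V$ is the quotient of a vector space by a product of symmetric groups acting by reflections. The members of $\Pi_{\psi_\cC}$ and their multiplicities are given by the formula of Theorem~\ref{thm:mult}, a sum over the flats of this reflection group.
\end{enumerate}
\end{maintheorem}

For instance, the weak packet of $E_8(a_7)$ has $17$ members and is the union of seven Arthur packets, which are displayed in Table~\ref{table:E8}.
In the classical types our statement concerns the microlocal packets, and we do not compare these with the endoscopic ones.

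The method comes from the proof of Lusztig's special pieces conjecture by Juteau, Levy, Sommers and Yu \cite{JLSY}, which builds on \cite{KP,FJLS}.
They lift a Slodowy slice, with its contracting action, to the affinized cover of the special orbit. Because the local fundamental group injects into that of the orbit, the lifted slice is a vector space.
We observe that $U$ is the fixed locus of a $\C^\times$-action on $\cP$, and that this action becomes linear on each lifted slice.
Its fixed space has a smooth quotient, so the theorem of Chevalley, Shephard and Todd applies, and this produces the second $\SL_2$ in part (1).
(For the pieces with group $\frakS_2$, the resulting decomposition of $h$ appears case by case in \cite[\S3.3]{JLSY}.)
The attracting space of the action turns out to be no larger than the fixed space, and this is the condition needed to reach our representations along a complementary series.
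Finally, boundary divisors in $V$ sit inside strata of codimension at least two in the cover. This bounds the monodromy of all local systems and reduces part (3) to the vanishing cycle of a quadratic form.

In \S\ref{sec:setup} we linearize the slices and list the facts about $p$-adic groups that we use.
Parts (1) and (2) are proved in \S\ref{sec:proof}, and part (3) in \S\ref{sec:explicit}.

\vspace{0.3cm}
\noindent
{\bf Notation and terminology}

Centralizers are denoted by superscripts, and $\kappa$ is the Killing form.
We write $\g(i)$ for the $i$-eigenspace of $h$, so that $V=\g(2)$, and $\g(\geq i)$, $\g(>i)$ for the evident sums.
Recall that $\g(\geq2)\subset\overline\0$ and that $L\cdot e$ is open in $V$.
If $y\in\g$ is the derivative of a cocharacter, we denote that cocharacter by $t\mapsto t^y$.
The reflection representation of the symmetric group $\frakS_r$ is $\fh_r$; it has dimension $r-1$.
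Parabolic induction is normalized.

We will often use that the centralizer of a torus in a connected reductive group is connected.
Thus, if $R$ is a possibly disconnected reductive group and $y$ is a semisimple element of its Lie algebra, then
\begin{equation}\label{eq:inj}
\pi_0(R^y)\to\pi_0(R)\quad\text{is injective.}
\end{equation}

\section{Special pieces, their covers, and unipotent representations}\label{sec:setup}

\subsection{General set-up}

Let $\0_s$ be the special orbit in $\cP$.
The piece $\cP$ is open in $\overline{\0_s}$ and contains a unique minimal orbit $\0_m$.
Since $V\subset\overline\0\subset\overline{\0_s}$, the set $U$ is open in $V$.

Let $\widetilde\0_s$ be the universal cover of $\0_s$, with Galois group $\Gamma=\pi_1(\0_s)$.
Let $\pi:\covP\to\cP$ be the restriction over $\cP$ of the finite map $\spec\C[\widetilde\0_s]\to\overline{\0_s}$.
The group $G\times\Gamma$ acts on $\covP$.
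The scaling action $x\mapsto t^2x$ lifts to $\covP$ and commutes with $G\times\Gamma$ \cite[\S3.1]{JLSY}.
The geometric input for this paper is the following result. It is \cite[Theorem 2.7 and Proposition 2.3]{JLSY} for the trivial subgroup $K$, together with the description of the slices in \cite{KP,FJLS}.

\begin{theorem}\label{thm:JLSY}
\begin{enumerate}
\item The variety $\covP$ is smooth, and $\pi$ is the quotient map by $\Gamma$.
\item Consider the pre-image in $\covP$ of a Slodowy slice at a point of $\0_m$. Each of its components is a vector space $\bigoplus_i\fh_{r_i}\otimes\C^{2k_i}$, on which its stabilizer in $\Gamma$ acts as $\prod_i\frakS_{r_i}$.
\end{enumerate}
\end{theorem}

In the classical types all $r_i$ equal $2$, and in the exceptional types there is at most one factor.
The complement of $\widetilde\0_s$ in $\covP$ has codimension at least two. Hence the Kirillov--Kostant form extends to a symplectic form on $\covP$, with moment map $\pi$.

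\subsection{The lifted slices}\label{subsec:slices}

Let $n$ be any point of $\cP$. Choose an $\mathfrak{sl}_2$-triple $\{n,h_n,f_n\}$, and let $R$ be its centralizer in $G$, with Lie algebra $\fr$.
The slice
\[
\cS=(n+\g^{f_n})\cap\overline{\0_s}
\]
is contained in $\cP$.
The Kazhdan action $\gamma(t)=t^2\Ad(t^{-h_n})$ contracts $\cS$ to $n$, commutes with $R$, and lifts to $\covP$.
Choose $\tilde n\in\pi^{-1}(n)$. Let $H\subset\Gamma$ be its stabilizer, and let $E$ be the connected component of $\pi^{-1}(\cS)$ containing it.

\begin{proposition}\label{prop:linear}
The following statements hold.
\begin{enumerate}
\item $E$ is a symplectic vector space with origin $\tilde n$, on which $\gamma(t)$ is multiplication by $t$ and $H\times R^\circ$ acts linearly. Moreover $\cS=E/H$ and $E^H=0$.
\item There are a finite set $J$, integers $r_i\geq2$ and nonzero symplectic vector spaces $N_i$ such that
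\[
H=\prod_{i\in J}\frakS_{r_i},\qquad E=\bigoplus_{i\in J}\fh_{r_i}\otimes N_i.
\]
\item The action on $E$ gives a decomposition into ideals $\fr=\fr_0\oplus\bigoplus_{i\in J}\fsp(N_i)$, where $\fr_0$ is the kernel of the action of $\fr$ on $\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Lemma 2.1 and Proposition 2.2]{JLSY}, the action map $G\times E\to\covP$ is smooth, $\tilde n$ is the only point of $E$ above $n$, and $\gamma$ contracts $E$ to $\tilde n$.
So $E$ is smooth, its stabilizer in $\Gamma$ is $H$, and $\cS=E/H$.
A smooth affine variety with a contracting action is equivariantly isomorphic to its tangent space at the fixed point.
The symplectic form of $\covP$ restricts to a form on $E$ which is nondegenerate over $\0_s$, hence outside codimension two, hence everywhere.
This form has weight $2$, and the weights of $\gamma$ on $T_{\tilde n}E$ are positive integers. Therefore they all equal $1$.
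It follows that the form is constant, and that every automorphism of $E$ commuting with $\gamma$ is linear.
The coordinates on $n+\g^{f_n}$ have weights at least $2$. So $\C[E]^H$ contains no linear function, and $E^H=0$.
This proves (1).

As a representation of $H$, we have
\begin{equation}\label{eq:tangent}
T_{\tilde n}\covP=T_{\tilde n}(G\cdot\tilde n)\oplus E,
\end{equation}
and the first summand is trivial.
The closure of $G\cdot n$ contains $\0_m$. After moving $\tilde n$ by $G$, we may therefore assume that it lies in one of the vector spaces of Theorem~\ref{thm:JLSY}(2).
Its stabilizer in $\Gamma$ preserves that component, so $H$ is a Young subgroup of the product of symmetric groups appearing there.
By \eqref{eq:tangent}, $E$ is the sum of the non-trivial isotypic components of $H$ in that vector space. This gives (2).

An element $y\in\fr$ acts on $E$ by the Hamiltonian vector field of the function $v\mapsto\kappa(y,\pi(v))$.
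These functions span the weight $2$ part of $\C[\cS]$, because the coordinates of weight $2$ on $n+\g^{f_n}$ are the linear functions on $\fr$.
That weight space is $(S^2E^*)^H$.
Hence $\fr$ maps onto $\fsp(E)^H=\bigoplus_i\fsp(N_i)$.
Since $\fr$ is reductive, (3) follows.
\end{proof}

\begin{lemma}\label{lem:strata}
Let $P$ be the stabilizer in $H$ of a point of $E$, and let $E_P\subset E$ be the set of points whose stabilizer is exactly $P$.
Then $E_P$ is connected and simply connected, and $\pi(E_P)$ lies in a single nilpotent orbit.
\end{lemma}

\begin{proof}
The set $E_P$ is the complement in $E^P$ of finitely many proper symplectic subspaces. These have codimension at least two, which gives the first assertion.
A point $v\in E_P$ has stabilizer $P$ in $\Gamma$.
Apply \eqref{eq:tangent} and Proposition~\ref{prop:linear}(1) at $v$ in place of $\tilde n$. They show that $G\cdot v$ is open in the fixed locus $\covP^P$.
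So the $G$-orbits cut $E_P$ into disjoint open sets, and there is only one of them.
\end{proof}

\subsection{Unipotent representations}\label{subsec:facts}

We recall four known facts.
The first three hold with $\sG$ replaced by any Levi subgroup.
Let $\{n,h_n,f_n\}$ be any $\mathfrak{sl}_2$-triple in $\g$, with centralizer $R$, and put $s_0=q^{h_n/2}$.
Let $M$ be a Levi subgroup of $G$ containing the triple, and $\rho$ an irreducible representation of $\pi_0(R\cap M)$.
Then $M$ is dual to a Levi subgroup $\sM$ of the inner form determined by $\rho$, and there is a tempered representation $X^M(s_0,n,\rho)$ of $\sM$.

\begin{enumerate}
\item[(F1)] The representation induced from $X^M(s_0,n,\rho)$ is the direct sum of the $X(s_0,n,\rho')$, each occurring with the multiplicity of $\rho$ in the restriction of $\rho'$ \cite[Theorem 1]{So:LLC}.

\item[(F2)] Suppose that $M=G^y$, where $y\in\fr$ is semisimple with real eigenvalues. Let $\chi_y$ be the unramified character of $\sM$ given by $q^{y/2}$.
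Then $X(s_0q^{y/2},n,\rho)$ is the Langlands quotient of the standard module induced from $X^M(s_0,n,\rho)\otimes\chi_y$ \cite[Theorem 1]{So:LLC}.

\item[(F3)] Put $s'=s_0q^{y/2}$. The remaining composition factors of this standard module are of the form $X(s',n',\rho')$, with $n$ in the boundary of $G^{s'}\cdot n'$ \cite{Lu:cusp,So:KL}.
In particular, the standard module is irreducible if $G^{s'}\cdot n$ is open in the $q$-eigenspace of $\Ad(s')$.

\item[(F4)] The involution $\AZ$ preserves the unitarity of unipotent representations, and $\AZ(\Pi_\psi)=\Pi_{\psi^t}$.
\end{enumerate}

For (F4), recall that on a unipotent block $\AZ$ becomes the Iwahori--Matsumoto involution of the Hecke algebra \cite{Kato}.
That involution respects the $*$-structure, and unitarity can be tested on the Hecke algebra \cite{BM,BC:equiv}.
By Evens and Mirkovi\'c \cite{EM}, it is also given by the Fourier transform of perverse sheaves on $V$.
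The Fourier transform preserves characteristic cycles, and it exchanges the conormal bundles attached to $\psi$ and $\psi^t$; see \cite{CFMMX}.

\section{Proof of the conjecture}\label{sec:proof}

\subsection{General framework}\label{subsec:framework}

From now on $n\in U$.
We choose the triple $\{n,h_n,f_n\}$ with $h_n\in\g(0)$ and $f_n\in\g(-2)$, as is always possible, and keep the notation of \S\ref{subsec:slices}.
The element
\[
z=h-h_n
\]
commutes with the triple, so it lies in $\fr$.
The group $R^z$ is a Levi factor of $L^n$, and so $\pi_0(L^n)=\pi_0(R^z)$.
The affine space
\[
\Sigma=n+\bigl(\g^{f_n}\cap V\bigr)
\]
is a transverse slice to $L\cdot n$ in $V$.
It is stable under $\gamma$, and the action map $L\times\Sigma\to V$ is smooth.

Let $E_1\subset E$ and $N_i(1)\subset N_i$ be the $1$-eigenspaces of $z$, and put
\[
I=\{i\in J\mid N_i(1)\neq0\}.
\]
By a {\it long coroot} of $\fsp(N_i)$ we mean the coroot of a long root. It acts on $N_i$ with eigenvalues $1$ and $-1$, once each, and otherwise by $0$.
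The long coroots form a single conjugacy class.

\begin{proposition}\label{prop:key}
The following statements hold.
\begin{enumerate}
\item The map $\pi$ identifies $E_1/H$ with $\Sigma$, and $E_1\simeq\bigoplus_{i\in I}\fh_{r_i}$.
\item We have $z=\sum_{i\in I}z_i$, where $z_i$ is a long coroot of $\fsp(N_i)$.
\item We have $\g^{f_n}\cap\g(>2)=0$.
\item If $\0$ is special, then $I=J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the action
\[
\beta(t)=t^{-2}\Ad(t^h)=\gamma(t)^{-1}\Ad(t^z)
\]
on $\cS$. By Proposition~\ref{prop:linear}(1), it lifts to the linear action $t^{z-1}$ on $E$.
Since $V\subset\overline{\0_s}$, the fixed locus of $\beta$ in $\cS$ is all of $\Sigma$.
The map $E\to\cS$ is finite, so the pre-image of $\Sigma$ is the fixed space $E_1$.
Now $E_1/H$ is a reduced closed subvariety of $E/H$, and therefore $E_1/H=\Sigma$.

In particular $E_1/H$ is smooth. By the theorem of Chevalley, Shephard and Todd, the image of $H$ in $\mathrm{GL}(E_1)$ is generated by reflections.
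We have $E_1=\bigoplus_i\fh_{r_i}\otimes N_i(1)$, and a reflection can act non-trivially on only one summand.
The group $\frakS_r$ contains no reflection of $\fh_r^{\oplus k}$ when $k\geq2$.
Hence $\dim N_i(1)=1$ for each $i\in I$. This proves (1).

Choose a Cartan subalgebra of $\fr$ containing $z$.
For $i\in I$, let $\epsilon_i$ be its weight on the line $N_i(1)$.
Then $2\epsilon_i$ is a long root of $\fsp(N_i)$. Let $\{\eta_i,z_i,\xi_i\}$ be the corresponding $\mathfrak{sl}_2$-triple, and put
\[
y=z-\sum_{i\in I}z_i.
\]
We have $\epsilon_i(z)=1$ and $\epsilon_i(z_j)=\delta_{ij}$, so $\epsilon_i(y)=0$ for all $i\in I$.
Thus $y$ commutes with each $\eta_i$.
It also acts trivially on $E_1$, so it commutes with every element of $\Sigma$.
The open orbit $L\cdot e$ meets $\Sigma$ in a point $e'$, and $h\in[e',\g]$.
Similarly $h_n\in[n,\g]$ and $z_i\in[\eta_i,\g]$.
As $y$ commutes with $e'$, $n$ and the $\eta_i$, it is orthogonal under $\kappa$ to $h$, $h_n$ and the $z_i$.
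Hence $\kappa(y,y)=0$.
But $y$ is semisimple with integral eigenvalues, so $y=0$. This proves (2).

For (3), consider the points $x\in\cS$ such that $\beta(t)x$ has a limit as $t\to0$.
Since $\g(\geq2)\subset\overline{\0_s}$, they form the whole affine space $n+(\g^{f_n}\cap\g(\geq2))$.
By finiteness, its pre-image in $E$ is the sum of the eigenspaces of $z$ with eigenvalue at least $1$.
By (2), the eigenvalues of $z$ on $E$ lie in $\{0,\pm1\}$, so this sum is $E_1$.
The affine space is therefore equal to $\Sigma$, which is (3).

If $\0=\0_s$, then the points of $E_1$ above $e'$ have trivial stabilizer in $H$. Hence $I=J$.
\end{proof}

\subsection{Main theorem}

We can now prove part (1) of the main theorem.

\begin{theorem}\label{thm:union}
Every $L$-orbit $\cC\subset U$ is of the form $\cC_\psi$ for an Arthur parameter $\psi_\cC$, unique up to conjugacy.
The Arthur packets contained in $\weak$ are exactly the $\Pi_{\psi_\cC^{\,t}}$, and their union is $\weak$.
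\end{theorem}

\begin{proof}
Let $n\in\cC$.
By Proposition~\ref{prop:key}(2), the elements $\sum_{i\in I}\eta_i$, $z$ and $\sum_{i\in I}\xi_i$ form an $\mathfrak{sl}_2$-triple in $\fr$.
Together with $\{n,h_n,f_n\}$ it defines a homomorphism $\psi_\cC:\SL_2\times\SL_2\to G$.
Its neutral elements add up to $h$, and its orbit is $\cC$.
The first triple is unique up to conjugation by $L^n$. The second is then determined up to conjugation by $R^z$, since its neutral element must be $z$.
This proves uniqueness.

Put $\Xi=\{X(s,n',\rho')\mid n'\in U\}$, so that $\weak=\AZ(\Xi)$.
Suppose that $X(s,n',\rho')\in\Pi_{\psi_\cC}$.
Then $\cC$ lies in the support of $\ic(L\cdot n',\rho')$, which is the closure of $L\cdot n'$.
Since $U$ is open and $L$-stable, $n'\in U$.
Hence $\Pi_{\psi_\cC}\subset\Xi$.

On the other hand, any packet $\Pi_\psi$ contains all the $X(s,n',\rho')$ with $n'\in\cC_\psi$.
So the packets $\Pi_{\psi_\cC}$ cover $\Xi$, and a packet $\Pi_\psi$ can lie in $\Xi$ only if $\cC_\psi\subset U$.
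It remains to apply $\AZ$ and use (F4).
\end{proof}

\subsection{Unitarity}

We will deform $h=h_n+z$ to $h_n+tz$ with $0\leq t\leq1$.
The deformation has to start at an irreducible tempered representation, and for this we first pass to a Levi subgroup.
For each $i\in J\setminus I$ choose a long coroot $z_i$ of $\fsp(N_i)$, and put $z'=\sum_{i\in J\setminus I}z_i$.
This element is zero if $\0$ is special.

\begin{lemma}\label{lem:components}
The maps $\pi_0(R^{z,z'})\to\pi_0(R^z)$ and $\pi_0(R^{z,z'})\to\pi_0(R^{z'})$ are isomorphisms.
\end{lemma}

\begin{proof}
They are injective by \eqref{eq:inj}.
The group $R$ acts on $\cS$, so it preserves $\fr_0$ and permutes the ideals $\fsp(N_i)$.
An element of $R^z$ preserves the subset $I$, hence also $J\setminus I$.
It therefore sends $z'$ to another sum of long coroots, one in each $\fsp(N_i)$ with $i\in J\setminus I$.
This sum is conjugate to $z'$ under the connected subgroup with Lie algebra $\bigoplus_{i\in J\setminus I}\fsp(N_i)$, and that subgroup centralizes $z$.
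So the first map is surjective. The argument for the second is the same, with $I$ and $J\setminus I$ exchanged.
\end{proof}

\begin{theorem}\label{thm:unitary}
For every $n\in U$ and every $\rho$, the representations $X(s,n,\rho)$ and $\AZ X(s,n,\rho)$ are unitary.
\end{theorem}

\begin{proof}
By (F4) it is enough to treat $X(s,n,\rho)$.
Consider the Levi subgroups
\[
M=G^{z,z'},\qquad M_1=G^z,\qquad G'=G^{z'},
\]
with dual groups $\sM$, $\sM_1$ and $\sG'$.
By Lemma~\ref{lem:components}, we may regard $\rho$ as an irreducible representation of each of $\pi_0(R\cap M)$, $\pi_0(R\cap M_1)$ and $\pi_0(R\cap G')$.
For real $t$ put $s_t=q^{(h_n+tz)/2}$, so that $s_1=s$.
Let $\sigma=X^M(s_0,n,\rho)$ and
\[
Y_t=\Ind_{\sM}^{\sG'}(\sigma\otimes\chi_{tz}),
\]
where the parabolic subgroup is chosen so that $Y_t$ is a standard module for $t>0$.

We claim that $Y_t$ is irreducible for $0\leq t<1$.
For $t=0$ this follows from (F1) and Lemma~\ref{lem:components}.
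Let $0<t<1$. The normal space to the orbit of $n$ in the $q$-eigenspace of $\Ad(s_t)$ consists of vectors in $\g^{f_n}$ on which $h_n+tz$ acts by $2$.
Suppose that such a vector is nonzero, with $h_n$-weight $-a\leq0$ and $z$-weight $b$.
Then $tb=a+2>0$, so its $h$-weight is $b-a>tb-a=2$.
This contradicts Proposition~\ref{prop:key}(3).
Hence the orbit is open, and $Y_t$ is irreducible by (F3).

Next we check that $Y_t$ is Hermitian for $0<t<1$.
Its Hermitian dual is induced from $\sigma\otimes\chi_{-tz}$.
The composition factors of an induced representation do not depend on the parabolic subgroup, so by (F2) this dual is $X^{G'}(s_{-t},n,\rho)$.
Let $w$ be the image under $\psi_\cC$ of a Weyl element in the second $\SL_2$, where $\cC=L\cdot n$.
Then $w$ lies in the identity component of $R^{z'}$ and sends $z$ to $-z$.
It acts trivially on $\pi_0(R^{z'})$, and hence on $\pi_0(R^{z,z'})$.
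So $w$ conjugates $(s_{-t},n,\rho)$ to $(s_t,n,\rho)$, and $Y_t$ is isomorphic to its Hermitian dual.

Let $K$ be a sufficiently small compact open subgroup.
For $0\leq t<1$, the spaces $Y_t^K$ form a continuous family of simple Hecke algebra modules on one finite-dimensional vector space.
Each carries a nondegenerate invariant Hermitian form, unique up to a real scalar, and the line of such forms varies continuously with $t$.
The form is definite at $t=0$, because $\sigma$ is unitary. So it is definite for all $t<1$.
Thus $Y_t$ is unitary for $0\leq t<1$.
All composition factors at the end of a complementary series are unitary \cite{Tadic}, so those of $Y_1$ are unitary.
Inducing them to $\sG$, we see that all composition factors of $\Ind_{\sM}^{\sG}(\sigma\otimes\chi_z)$ are unitary.

Finally, $\Ind_{\sM}^{\sM_1}\sigma=X^{M_1}(s_0,n,\rho)$, by (F1) and Lemma~\ref{lem:components}.
By induction in stages and (F2), one of the composition factors of $\Ind_{\sM}^{\sG}(\sigma\otimes\chi_z)$ is $X(s,n,\rho)$.
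\end{proof}

\section{Explicit description of the packets}\label{sec:explicit}

\subsection{Generalities on characteristic cycles}

Let $\cC=L\cdot n\subset U$.
For a simple equivariant perverse sheaf $\ic(\cC',\cL)$ on $V$, let $m_\cC(\cC',\cL)$ be the multiplicity of the conormal bundle of $\cC$ in its characteristic cycle.
The packet $\Pi_{\psi_\cC}$ is defined by the non-vanishing of this number.
Up to signs, these numbers are also the coefficients of the virtual representation that \cite{ABV,Vogan} attach to $\psi_\cC$.
They vanish unless $\cC'\subset U$.

A {\it flat} is a subspace $Z=E_1^P$, where $P$ is the stabilizer in $H$ of a point of $E_1$.
Put
\[
Z^\circ=Z\cap E_P,\qquad H_Z=N_H(P)/P.
\]
The group $H_Z$ acts on $Z$, and we write $\det_Z$ for the determinant of this action.
The action on $Z^\circ$ is free, and $\Sigma$ is the disjoint union of the strata $\pi(Z^\circ)=Z^\circ/H_Z$, one for each $H$-orbit of flats.

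The set $Z^\circ$ is the complement of a hyperplane arrangement, so a local system on it could have non-trivial monodromy.
The next proposition shows that this does not happen for the local systems that concern us.

\begin{proposition}\label{prop:monodromy}
Each stratum $\pi(Z^\circ)$ lies in a single $L$-orbit $\cC'$, and it is a connected component of $\cC'\cap\Sigma$.
If $\cL$ is an $L$-equivariant local system on $\cC'$, then its pull-back to $Z^\circ$ is constant.
Consequently the restriction of $\cL$ to $\pi(Z^\circ)$ is given by a representation $\cL_Z$ of $H_Z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:strata}, $\pi(E_P)$ lies in one nilpotent orbit $\0'$.
For $x\in V\cap\0'$ we have $V\cap[\g,x]=[\g(0),x]$, so every $L$-orbit in $V\cap\0'$ is open there.
The connected set $\pi(Z^\circ)$ therefore lies in one $L$-orbit $\cC'$.
A stratum in the boundary of $\pi(Z^\circ)$ has a larger stabilizer. The fibres of $\pi$ over it are smaller, so it does not meet $\0'$.
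Hence the strata contained in $\cC'$ are the connected components of $\cC'\cap\Sigma$.

Let $n'\in\cC'$.
By \eqref{eq:inj}, applied to the centralizer of a triple through $n'$, the map $\pi_0(L^{n'})\to\pi_0(G^{n'})$ is injective.
So $\cL$ is a direct summand of the restriction to $\cC'$ of a $G$-equivariant local system $\cL'$ on $\0'$.
The pull-back of $\cL'$ to $E_P$ is constant, because $E_P$ is simply connected.
Since $Z^\circ\subset E_P$, the pull-back of $\cL$ to $Z^\circ$ is constant too.
\end{proof}

\begin{theorem}\label{thm:mult}
For every $L$-orbit $\cC\subset U$ and every simple equivariant perverse sheaf $\ic(\cC',\cL)$ on $V$,
\[
m_\cC(\cC',\cL)=\sum_Z\dim\bigl(\cL_Z\otimes{\det}_Z\bigr)^{H_Z},
\]
where $Z$ runs over the $H$-orbits of flats such that $\pi(Z^\circ)\subset\cC'$.
\end{theorem}

\begin{proof}
The map $L\times\Sigma\to V$ is smooth.
So, up to shift, the restriction of $\ic(\cC',\cL)$ to $\Sigma$ is the direct sum of the complexes $\ic(\pi(Z^\circ),\cL)$, and $m_\cC(\cC',\cL)$ is the multiplicity of the cotangent fibre at $n$ in the characteristic cycle of this sum.
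This multiplicity is the dimension of the space of vanishing cycles at $n$ of a generic affine function $\ell$ on $\Sigma$ with $\ell(n)=0$; see \cite[Ch.~IX]{KS}.

Since $Z$ is smooth and $\pi|_Z$ is finite, Proposition~\ref{prop:monodromy} gives
\[
\ic(\pi(Z^\circ),\cL)=\bigl((\pi|_Z)_*\C_Z[\dim Z]\otimes\cL_Z\bigr)^{H_Z}.
\]
Vanishing cycles commute with finite direct images, and the origin is the only point of $Z$ above $n$.
It is therefore enough to show that the vanishing cycles of $\ell\circ\pi$ at $0\in Z$ afford the one-dimensional representation $\det_Z$ of $H_Z$.

Linear coordinates on $\Sigma$ that are homogeneous for $\gamma$ form a system of basic invariants of $H$ on $E_1=\bigoplus_{i\in I}\fh_{r_i}$.
None has degree one, and those of degree two span the same space as the invariant quadratic forms $Q_i$ on the summands.
Thus
\[
\ell\circ\pi=\sum_{i\in I}c_iQ_i+\text{terms of higher degree},
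\]
with all $c_i\neq0$.
The flat $Z$ is a direct sum of real flats in the $\fh_{r_i}$, and $Q_i$ is definite on the real points of $\fh_{r_i}$.
So $\ell\circ\pi$ has a nondegenerate critical point at $0\in Z$.
By the equivariant Morse lemma, its Milnor fibre retracts equivariantly onto the unit sphere of a real form of $Z$.
The group $H_Z$ acts on the reduced cohomology of that sphere by $\det_Z$.
(If $Z=0$, the vanishing cycles are just $\C$.)
\end{proof}

Theorem~\ref{thm:mult} and Proposition~\ref{prop:key}(1) prove part (3) of the main theorem.

The open orbit $L\cdot e$ corresponds to the basic packet $\{\AZ X(s,e,\rho)\}$, where $\rho$ runs over the irreducible representations of $\pi_0(L^e)=\pi_1(\0)$.
For special $\0$ we can say how the other packets meet this one.
The following may be compared with the role of Lusztig's canonical quotient $\bar A(\0)$ in \cite{GO}.

\begin{corollary}\label{cor:basic}
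Suppose that $\0$ is special. Let $\cC\subset U$, and let $H\subset\pi_1(\0)$ be the corresponding group.
Then $\AZ X(s,e,\rho)$ belongs to $\Pi_{\psi_\cC^{\,t}}$ if and only if $\rho|_H$ contains the sign character.
Such a $\rho$ always exists, and it can be chosen to factor through $\bar A(\0)$.
\end{corollary}

\begin{proof}
The only flat above the open orbit is $Z=E_1$.
By Proposition~\ref{prop:key}(4) we have $H_Z=H$, so $\cL_Z=\rho|_H$ and $\det_Z=\sgn$.
This gives the first statement.
The group $H$ is conjugate to a subgroup of the group attached to $\0_m$, which maps injectively to $\bar A(\0)$ by \cite[Corollary 1.9]{JLSY}.
Take for $\rho$ any constituent of $\Ind_H^{\bar A(\0)}\sgn$.
\end{proof}

\subsection{The classical types and the $\frakS_2$-special pieces}

Suppose that $r_i=2$ for all $i\in I$.
This always holds in the classical types, and it holds for the exceptional pieces with group $\frakS_2$.
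Then $\dim\Sigma=|I|$, and so
\[
\Sigma=n+\bigoplus_{i\in I}\C\eta_i.
\]
The map $E_1\to\Sigma$ squares each coordinate.
The flats correspond to the subsets $I'\subset I$, and the stratum of $I'$ contains the point $n_{I'}=n+\sum_{i\in I'}\eta_i$.
For $i\in I'$, the path $\theta\mapsto\Ad((e^{\pi\sqrt{-1}\theta})^{z_i})\,n_{I'}$, with $0\leq\theta\leq1$, is a loop around the $i$-th coordinate hyperplane.
Its monodromy is the class of $(-1)^{z_i}$ in $\pi_0(L^{n_{I'}})$.
Theorem~\ref{thm:mult} now takes the following form.

\begin{corollary}
In this situation,
\[
m_\cC(\cC',\cL)=\sum_{I'\subset I,\ n_{I'}\in\cC'}\dim\bigl\{v\in\cL_{n_{I'}}\ \big|\ (-1)^{z_i}\cdot v=-v\text{ for all }i\in I'\bigr\}.
\]
\end{corollary}

\subsection{The orbits $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$}

Let $\0$ be one of these three special orbits, and let $r=3$, $4$ or $5$ respectively.
Then $\Gamma=\frakS_r$, the fibre of $\pi$ over a point of $\0_m$ is a single point, and the lifted slice there is $\fh_r\otimes\C^2$ \cite{FJLS,JLSY}.
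By Lemma~\ref{lem:strata}, the orbits in $\cP$ are indexed by the partitions $\lambda$ of $r$. The points above $\0_\lambda$ have stabilizers conjugate to the Young subgroup $\frakS_\lambda$.

Each $\0_\lambda$ meets $V$.
Indeed, by \cite[Proposition 1.7 and Table 1]{JLSY} we can write $e=e_0+e_1$, where $e_0$ is regular in a subalgebra $\mathfrak{sl}_r$ commuting with a triple through $e_1$, and replacing $e_0$ by a subregular element gives a point of $\0_m$.
Omitting the last simple root vector from $e_0$ produces such a point in $V$.
The slice $\Sigma$ at that point is $\fh_r/\frakS_r$, and it meets every $\0_\lambda$.

The intersection $\cC_\lambda=V\cap\0_\lambda$ is a single $L$-orbit.
This is because, by Proposition~\ref{prop:key}(2) and (4), the element $z$ is determined up to $R^\circ$-conjugacy by the triple through $n$.
For the same reason $R=R^\circ R^z$, so that $\pi_0(L^n)=\pi_0(G^n)$.

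Let $a_k(\lambda)$ be the number of parts of $\lambda$ equal to $k$, and put
\[
A_\lambda=N_\Gamma(\frakS_\lambda)/\frakS_\lambda=\prod_k\frakS_{a_k(\lambda)}.
\]
The points of $\covP$ with stabilizer $\frakS_\lambda$ form a Galois cover of $\0_\lambda$ with group $A_\lambda$.
This cover is connected, since each of its components meets the connected set $E_{\frakS_\lambda}$ in the lifted slice at $\0_m$.
So $\pi_0(G^n)$ maps onto $A_\lambda$, and the two groups have the same order by the tables in \cite[\S8.4]{CM}.
The irreducible equivariant local systems on $\cC_\lambda$ are therefore indexed by tuples $\rho=(\rho_k)$, where $\rho_k$ is a partition of $a_k(\lambda)$.
We let the one-row partition correspond to the trivial representation, and write $\rho_k'$ for the transposed partition and $s_\nu$ for a Schur function.

\begin{corollary}\label{cor:schur}
For a partition $\mu$ of $r$, the multiplicity $m_{\cC_\mu}(\cC_\lambda,\rho)$ is the coefficient of $x_1^{\mu_1}x_2^{\mu_2}\cdots$ in
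\[
\prod_{k\geq1}s_{\rho_k'}(x_1^k,x_2^k,\dots).
\]
\end{corollary}

\begin{proof}
At a point of $\cC_\mu$ we have $H=\frakS_\mu$.
The $H$-orbits of flats above $\cC_\lambda$ correspond to the sequences $(\lambda^1,\lambda^2,\dots)$ in which $\lambda^j$ is a partition of $\mu_j$ and the union of the $\lambda^j$ is $\lambda$.
For such a flat, $H_Z$ is the Young subgroup $\prod_jA_{\lambda^j}$ of $A_\lambda$.
The representation $\cL_Z$ is the restriction of $\rho$, and $\det_Z$ is the sign character.
By Young's rule, the corresponding term in Theorem~\ref{thm:mult} is the product over $k$ of the coefficients of $\prod_jx_j^{a_k(\lambda^j)}$ in $s_{\rho_k'}(x_1,x_2,\dots)$.
Since $\sum_kk\,a_k(\lambda^j)=\mu_j$, the sum of these terms is the stated coefficient.
\end{proof}

\begin{example}
a) For $G_2(a_1)$, the space $V$ consists of binary cubic forms and $U=V\setminus\{0\}$.
Order the orbits as $\mu=[1^3],[2,1],[3]$.
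The trivial, reflection and sign local systems on the open orbit have multiplicities $(1,0,0)$, $(2,1,0)$ and $(1,1,1)$.
The sheaves $\ic(\cC_{[2,1]})$ and $\ic(\cC_{[3]})$ have multiplicities $(0,1,1)$ and $(0,0,1)$.
This agrees with \cite{CFZ}.

b) For $E_8(a_7)$, the orbits attached to
\[
[1^5],\quad[2,1^3],\quad[2^2,1],\quad[3,1^2],\quad[3,2],\quad[4,1],\quad[5]
\]
are, respectively,
\[
E_8(a_7),\quad E_7(a_5),\quad D_6(a_2),\quad E_6(a_3)+A_1,\quad A_5+A_1,\quad D_5(a_1)+A_2,\quad A_4+A_3.
\]
The multiplicities are listed in Table~\ref{table:E8}, where $\rho$ is described by its component on the only non-trivial factor of $A_\lambda$.
The nonzero entries in the column $\mu$ give the packet $\Pi_{\psi_{\cC_\mu}}$.
After applying $\AZ$, these seven packets make up the weak packet.
They have $7$, $9$, $9$, $9$, $9$, $8$ and $7$ members.
By Theorem~\ref{thm:unitary}, the $17$ representations in the table and their Aubert--Zelevinsky duals are unitary representations of $E_8(F)$.
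\end{example}

\begin{table}[htp]
\caption{The multiplicities $m_{\cC_\mu}(\cC_\lambda,\rho)$ for $\0=E_8(a_7)$}\label{table:E8}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$\lambda$ & $\rho$ & $\mu=[1^5]$ & $[2,1^3]$ & $[2^2,1]$ & $[3,1^2]$ & $[3,2]$ & $[4,1]$ & $[5]$\\
\hline
$[1^5]$ & $[5]$ & 1&0&0&0&0&0&0\\
 & $[4,1]$ & 4&1&0&0&0&0&0\\
 & $[3,2]$ & 5&2&1&0&0&0&0\\
 & $[3,1^2]$ & 6&3&1&1&0&0&0\\
 & $[2^2,1]$ & 5&3&2&1&1&0&0\\
 & $[2,1^3]$ & 4&3&2&2&1&1&0\\
 & $[1^5]$ & 1&1&1&1&1&1&1\\
\hline
$[2,1^3]$ & $[3]$ & 0&1&0&1&0&0&0\\
 & $[2,1]$ & 0&2&2&2&1&1&0\\
 & $[1^3]$ & 0&1&2&1&2&1&1\\
\hline
$[2^2,1]$ & $[2]$ & 0&0&1&0&1&0&0\\
 & $[1^2]$ & 0&0&1&0&1&1&1\\
\hline
$[3,1^2]$ & $[2]$ & 0&0&0&1&0&1&0\\
 & $[1^2]$ & 0&0&0&1&1&1&1\\
\hline
$[3,2]$ & trivial & 0&0&0&0&1&0&1\\
$[4,1]$ & trivial & 0&0&0&0&0&1&1\\
$[5]$ & trivial & 0&0&0&0&0&0&1\\
\hline
\end{tabular}
\end{center}
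\end{table}

\end{document}
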